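\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{Large deviations for all the eigenvalues and eigenvectors of spiked random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the whole eigenbasis of an $N\times N$ GOE or GUE matrix, to which a perturbation $A$ with $\Tr A^2=o(N)$ may be added. We prove a large deviation principle in the scale $N^2$ for the matrix of eigenvectors, tested against any family of $e^{o(N^2)}$ matrices. The rate function is the Legendre transform of an explicit function of singular values. We deduce the joint large deviations of all the eigenvalues and of the overlaps of all the eigenvectors with directions that may depend on the eigenvectors, as well as those of their multifractal spectra and participation ratios. In particular, the cost for the eigenvectors to put on average a mass $r$ on $o(N)$ coordinates is found in closed form, and has a third order transition at $r=1/4$. We also treat a Wishart matrix with a spike of full rank.
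\end{abstract}

\section{Introduction}
The rare events of a random matrix occur on two main scales: moving one eigenvalue of a Gaussian matrix has probability $e^{-cN}$, and moving a positive fraction of them has probability $e^{-cN^2}$.

For the eigenvalues, both scales have been much studied. Ben Arous and Guionnet \cite{BAG} proved the large deviation principle (LDP) for the spectral measure of the Gaussian ensembles, and Guionnet and Zeitouni \cite{GZ} allowed a deterministic perturbation. Entries with heavier tails were treated in \cite{BC}, and \cite{BH} describes the present state of the sub-Gaussian problem. The LDP for the largest eigenvalue was obtained in \cite{BDG} for Gaussian entries and in \cite{CDG} for a large class of sub-Gaussian ones.

For the eigenvectors, most results concern the first scale. The entries of one eigenvector were considered in \cite{BDG}. Biroli and Guionnet \cite{BG} found the joint LDP for the top eigenvalue of a spiked Gaussian matrix and the overlap of its eigenvector with the spike. The spherical integrals on which their proof rests are now understood for finite and sublinear rank \cite{GHu,HK}, and deviations of small corners of Haar matrices are described in \cite{KP,Tu}. In the scale $N^2$, the closest result we know is due to Belinschi, Guionnet and Huang \cite{BGH}. It gives the LDP for the empirical measure of the numbers $v_j^*Bv_j$, where all the eigenvectors $v_j$ are tested against one fixed matrix $B$.

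Such observables do not detect localization. A localized eigenvector is close to a direction of its own, which is not known in advance, and two eigenvectors may choose directions that are far from orthogonal. The same is true of the multifractal exponents used in the theory of the Anderson transition \cite{EM}, and of overlaps with product states in a bipartite quantum system. The purpose of this article is to find the eigenvector counterpart of the theorem of Ben Arous and Guionnet for all observables of this kind. They turn out to be governed by a single rate function. When few eigenvectors deviate, it reduces to the term $-\frac12\ln(1-u)$ of \cite{BG}. When many deviate, orthogonality makes them interact and produces a phase transition.

Three earlier ideas are used. Tilting by a spherical integral of full rank comes from \cite{BGH}. The covering argument comes from nonlinear large deviations \cite{CD,El}, in the form based on convex sets of \cite{Au,CoD}. The relevant integral was computed in lattice gauge theory by Br\'ezin and Gross \cite{BrG}, after Gross and Witten \cite{GW}. Our results are restricted to Gaussian noise, and do not cover self-adjoint perturbations with $\Tr A^2$ of order $N$.

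\section{Main results}
Let $\mathbb F=\R$ if $\beta=1$ and $\mathbb F=\mathbb C$ if $\beta=2$. Let
$$Y=X+A,$$
where $X$ is a GOE or GUE matrix, with density proportional to $e^{-\beta N\Tr X^2/4}$, and $A$ is deterministic and self-adjoint with $\Tr A^2=o(N)$. This includes $A=0$, the spike $\theta ww^*$ of \cite{BG}, and bounded spikes of rank $o(N)$. The eigenvalues of $Y$ are $\lambda_1\le\dots\le\lambda_N$. The unit eigenvectors $v_1,\dots,v_N$, taken with independent uniform signs or phases, are the columns of a matrix $V$.

We first define the rate function. For a probability measure $\rho$ on $[0,\infty)$ set
$$c=c(\rho)=\min\Big\{c\ge0:\int\frac{d\rho(t)}{\sqrt{t^2+c}}\le2\Big\}\in[0,\tfrac14],\qquad y(t)=\sqrt{t^2+c},$$
and, if $\rho$ has compact support,
\begin{equation}\label{F}
F(\rho)=\int y\,d\rho-\frac14\iint\ln\big(y(t)+y(t')\big)d\rho(t)d\rho(t')-\frac c2-\frac38 .
\end{equation}
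For a probability measure $\nu$ on $[0,1]$ with quantile function $Q_\nu$, let
\begin{equation}\label{Phi}
\Phi(\nu)=\sup_t\Big\{\int_0^1t(x)\sqrt{Q_\nu(x)}\,dx-F(\text{law of }t)\Big\},
\end{equation}
where $t$ runs over the non-negative step functions on $[0,1]$ with rational jump points. Then $\Phi$ is lower semicontinuous for the weak topology and non-decreasing for the stochastic order. It is non-negative because $F(\delta_0)=0$.

We equip $\mathbb F^{N\times N}$ with the scalar product $\langle J,S\rangle=\frac1N\Re\Tr J^*S$ and its norm $\|\cdot\|$. Let $\B_N$ be the set of matrices of operator norm at most one. For $S\in\B_N$ we write $\Phi(S)$ for the value of $\Phi$ at the spectral measure of $S^*S$. A sequence of finite sets $\K=\K_N\subset\{K:\|K\|\le1\}$ is called \emph{admissible} if $\ln|\K_N|=o(N^2)$. We put $\|M\|_\K=\max_{K\in\K_N}|\langle K,M\rangle|$. For $E\subset\B_N$, $E^\delta$ is the set of points of $\B_N$ at $\|\cdot\|_\K$-distance at most $\delta$ from $E$.

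\begin{theo}\label{T1}
For every admissible $\K$, all closed sets $E_N\subset\B_N$ and every $\delta>0$,
\begin{align*}
\limsup_{N\to\infty}\frac1{\beta N^2}\ln\Pp(V\in E_N)&\le-\liminf_{N\to\infty}\ \inf_{E_N^\delta}\Phi,\\
\liminf_{N\to\infty}\frac1{\beta N^2}\ln\Pp(V\in E_N^\delta)&\ge-\limsup_{N\to\infty}\ \inf_{E_N}\Phi .
\end{align*}
\end{theo}

The condition on $|\K_N|$ cannot be relaxed. The unit sphere of the matrices supported on the first $\eta N$ columns has a $\frac12$-net $\K_N$ with at most $5^{\beta\eta N^2}$ points. For this net $\|V\|_\K\ge\sqrt\eta/2$ always holds, although $\Phi(0)=0$.

We next turn to overlaps. For each $N$ let $\D_1,\dots,\D_N$ be sets of unit vectors such that
\begin{itemize}
\item[(H1)] for every $\eps>0$, $\bigcup_j\D_j$ is covered by $e^{o(N)}$ balls of radius $\eps$;
\item[(H2)] there is an orthonormal basis $(w_j)$ with $w_j\in\D_j$ for all $j$.
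\end{itemize}
Set $u_j=\sup_{w\in\D_j}|w^*v_j|^2$. For example, $u_j$ may be the overlap $|w_j^*v_j|^2$ with a prescribed basis, the squared supremum norm of $v_j$, the mass of its $k$ largest coordinates for any $1\le k=o(N)$, or, when $N=n^2$, its largest overlap with a product state.

\begin{theo}\label{T2}
Under (H1) and (H2), $\frac1N\sum_j\delta_{(\lambda_j,u_j)}$ satisfies a LDP in the scale $N^2$ for the weak topology. At a measure on $\R\times[0,1]$ with marginals $\mu$ and $\nu$, its good rate function equals
$$\beta\Big(\frac14\int x^2d\mu(x)-\frac12\iint\ln|x-x'|\,d\mu(x)d\mu(x')-\frac38+\Phi(\nu)\Big).$$
\end{theo}

In particular the rate function does not depend on the sets $\D_j$. To describe the shape of an eigenvector, we define the multifractal spectrum of a vector $v$ with $|v|\le1$ as
$$m_v=\sum_i|v(i)|^2\delta_{a(v(i))}+(1-|v|^2)\delta_1,\qquad a(x)=\min\Big(1,\frac{\ln|x|^{-2}}{\ln N}\Big).$$
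This is a probability measure on $[0,1]$. It equals $\delta_a$ for a unit vector spread evenly over $N^a$ coordinates.

\begin{theo}\label{T3}
The empirical measure $\frac1N\sum_j\delta_{m_{v_j}}$ satisfies a LDP in the scale $N^2$ with good rate function $\Pi\mapsto\beta\Phi(\nu_\Pi)$, where $\nu_\Pi$ is the law of $m([0,1))$ when $m$ has law $\Pi$. For $q>1$, the mean inverse participation ratio $\frac1N\sum_{i,j}|v_j(i)|^{2q}$ satisfies a LDP on $[0,1]$ in the scale $N^2$ with good rate function $r\mapsto\beta\inf\{\Phi(\nu):\int u^qd\nu\ge r\}$.
\end{theo}

The following explicit consequences are proved in Section \ref{study}.
\begin{itemize}
\item \emph{The mean overlap.} For $0<r<1$,
$$\lim_{N\to\infty}\frac{-1}{\beta N^2}\ln\Pp\Big(\frac1N\sum_ju_j\ge r\Big)=\varphi(r):=\begin{cases}\frac r2&\text{if }r\le\frac14,\\[3pt] \frac18-\frac14\ln(2-2\sqrt r)&\text{if }r\ge\frac14.\end{cases}$$
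The function $\varphi$ is $C^2$ but not $C^3$. Conditionally on this event, $\frac1N\sum\delta_{u_j}$ converges in probability to $\delta_r$, so the eigenvectors share the deviation equally.
\item \emph{The information dimension.} Let $H_N=-\frac1N\sum_{i,j}|v_j(i)|^2\ln|v_j(i)|^2$. For $0<r<1$, the event $H_N\le(1-r)\ln N$ has probability $e^{-\beta N^2\varphi(r)+o(N^2)}$.
\item \emph{Deviations of order one of the entropy.} Let $A=0$ and $c_\beta=\E|\xi|^2\ln|\xi|^2$, with $\xi$ a standard Gaussian variable in $\mathbb F$. For $\delta>0$,
$$\lim_{N\to\infty}\frac{\ln N}{N^2}\ln\Pp(H_N\le\ln N-c_\beta-\delta)=-\frac{\beta\delta}2.$$
\item \emph{Few eigenvectors.} For $u<1$, $n\,\Phi\big((1-\frac1n)\delta_0+\frac1n\delta_u\big)\to-\frac12\ln(1-u)$ as $n\to\infty$.
\end{itemize}

Finally we consider a spike of full rank. Let $G$ be an $N\times N$ matrix with independent centered Gaussian entries in $\mathbb F$ of variance $1/N$. Let $O$ be a deterministic orthogonal or unitary matrix and $\theta\ge0$. Write the singular value decomposition $G+\theta O=\sum_jx_ja_jb_j^*$, and let $s_j=\Re(a_j^*Ob_j)$.

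\begin{theo}\label{T4}
The measure $\frac1N\sum_j\delta_{(x_j,s_j)}$ satisfies a LDP in the scale $N^2$. Let $\mu$ and $\nu$ be the laws of $x$ and $s^2$ under a measure $\pi$ on $[0,\infty)\times[-1,1]$. The good rate function at $\pi$ is infinite if $\int x^2d\mu=\infty$, and otherwise equals
$$\beta\Big(\int\Big(\frac{x^2}2-\theta xs\Big)d\pi-\frac12\iint\ln|x^2-x'^2|\,d\mu(x)d\mu(x')+\Phi(\nu)+\frac{\theta^2}2-\frac34\Big).$$
\end{theo}

For $\beta=2$, a LDP for the $x_j$ alone was obtained in \cite{HaK}, in terms of a vector equilibrium problem.

\section{Strategy of the proof}
Let $\Pp_A$ be the law of $Y$ and $R=d\Pp_A/d\Pp_0$. For every real $p$,
$$\E_0R^p=\exp\big\{p(p-1)\beta N\Tr A^2/4\big\}=e^{o(N^2)}.$$
H\"older's inequality gives $\Pp_A(\Omega)\le e^{o(N^2)}\Pp_0(\Omega)^{1-1/p}$ for all events $\Omega$ and all $p>1$, and the same bound with $\Pp_A$ and $\Pp_0$ exchanged. Letting $p\to\infty$, we see that the two laws have the same large deviations in the scale $N^2$. From now on we take $A=0$, so that $V$ is Haar distributed and independent of the eigenvalues.

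Throughout, $d=\beta N^2$ is the real dimension of $\mathbb F^{N\times N}$, and $M_j$ is the $j$-th column of a matrix $M$. We study the Laplace transform
$$F_N(J)=\frac1d\ln\E\,e^{d\langle J,V\rangle}.$$
We write $F(J)$ for the value of \eqref{F} at the empirical measure of the singular values of $J$, and we need three properties of this function.
\begin{enumerate}
\item It approximates $F_N$ uniformly in $J$. This bounds the probability of every convex set, and $e^{o(N^2)}$ convex sets suffice to locate $V$ for $\|\cdot\|_\K$.
\item Its gradient is continuous uniformly in the dimension. Hence a tilt by $J$ brings $V$ close to $\nabla F(J)$ in all the directions of $\K$ at once, which gives the lower bound.
\item Among matrices with given column norms, it is largest when the columns are orthogonal. This is why the freedom to choose the directions does not lower the cost.
\end{enumerate}

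\section{Asymptotic of spherical integrals}
The formula \eqref{F} is due to Br\'ezin and Gross \cite{BrG}; see \cite{Zu} for the orthogonal group. A limit theorem for general rectangular spherical integrals is proved in \cite{GH}, in variational form and for measures of finite logarithmic energy. We need an error bound valid for all $J$, so we include a proof.

\begin{theo}\label{BGW}
There is an absolute constant $C$ such that, with $\eps_N=CN^{-1/3}\ln N$, for all $N\ge2$ and all $J$,
$$|F_N(J)-F(J)|\le\eps_N(1+\|J\|^2).$$
\end{theo}

Given $\rho$, we set $m=\int y(t)^{-1}d\rho(t)$, so that $m\le2$ and $c(2-m)=0$. We also set
$$g(y)=\int\frac{d\rho(t')}{y+y(t')},\qquad h(y)=\frac{1-g(y)/2}{y},\qquad\psi_\rho(t)=t\,h(y(t)).$$
Since $0\le g\le m\le2$, we have $0\le\psi_\rho\le1$. When $\rho$ is the empirical measure of the singular values $t_1,\dots,t_N$ of $J$, we put $y_a=y(t_a)$, and $m\le2$ forces $y_a\ge1/(2N)$.

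\begin{lemma}\label{C2}
The function $J\mapsto F(J)$ is $C^2$, and its first two derivatives may be computed with $c$ held fixed. The matrix $\nabla F(J)\in\B_N$ is obtained from $J$ by replacing each $t_a$ by $\psi_\rho(t_a)$.
\end{lemma}
\begin{proof}
Let $f(J,c)$ be the right-hand side of \eqref{F} with $c$ a free variable. With $Z=(J^*J+c)^{1/2}$,
$$f=\frac1N\Tr Z-\frac1{4N^2}\Tr\ln(Z\otimes I+I\otimes Z)-\frac c2-\frac38 .$$
This function is smooth on $\{J^*J+c>0\}$, and $\partial_cf=\frac m2-\frac{m^2}8-\frac12=-\frac18(2-m)^2$. By Weyl's inequality, $|c(J)-c(J')|\le\|J^*J-J'^*J'\|_{\rm op}$. Near a point where $m<2$, $c(J)$ vanishes identically. At a point where $m=2$, $\partial_cf$ vanishes together with its first derivatives. In both cases $\nabla F=\nabla_Jf$ and $\nabla^2F=\nabla_J^2f$ at $(J,c(J))$, and these are continuous in $J$. Finally $N\partial_{t_a}f=\psi_\rho(t_a)$.
\end{proof}

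Let $\Delta$ be the Laplacian associated with $\langle\cdot,\cdot\rangle$. Since $\|V\|=1$, the function $e^{dF_N}$ solves $\Delta W=d^2W$. The next lemma says that $e^{dF}$ almost does.

\begin{lemma}\label{Helm}
We have $\big|\|\nabla F\|^2+d^{-1}\Delta F-1\big|\le14/N$ everywhere.
\end{lemma}
\begin{proof}
By continuity we may assume that the $t_a$ are positive and distinct. Put $\sigma_a=\psi_\rho(t_a)$ and $w(y)=(y^2-c)h(y)$, so that $t_a\sigma_a=w(y_a)$. For a function $k$ let $k[y,y']=(k(y)-k(y'))/(y^2-y'^2)$, extended by continuity to $y=y'$. The Jacobian of the singular value decomposition is $\prod t_a^{\beta-1}\prod_{a<b}|t_a^2-t_b^2|^\beta$, and therefore
\begin{equation}\label{rad}
\|\nabla F\|^2+\frac{\Delta F}d=\frac1N\sum_a\sigma_a^2+\frac1{N^2}\sum_{a\ne b}w[y_a,y_b]+\frac1{\beta N^2}\sum_a\big(\partial_{t_a}\sigma_a+(\beta-1)h(y_a)\big).
\end{equation}
We have $0\le h\le1/y$ and $|h'|\le2/y^2$, hence $|w[y,y]|\le2/y$. Moreover
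$$\partial_{t_a}\sigma_a=h(y_a)+\frac{t_a^2}{y_a}\Big(h'(y_a)+\frac1{8Ny_a^3}\Big),$$
where the last term comes from the dependence of $\rho$ on $t_a$. Thus $|\partial_{t_a}\sigma_a|\le4/y_a$. If we drop the last sum in \eqref{rad} and add the terms $a=b$, the error is at most $7m/N\le14/N$. We are left with
$$T=\E\big[z_1^2h(z_1)^2+(y^2h)[z_1,z_2]\big]-c\,\E\big[h(z_1)^2+h[z_1,z_2]\big],$$
where $z_1,z_2,z_3$ are independent and uniform among the $y_a$. With $P=(z_1+z_2)(z_1+z_3)(z_2+z_3)$, the definition of $h$ gives
\begin{align*}
\E\,z_1^2h(z_1)^2&=\E\Big[1-\frac1{z_1+z_2}+\frac{z_2+z_3}{4P}\Big],\\
\E\,(y^2h)[z_1,z_2]&=\E\Big[\frac1{z_1+z_2}-\frac{z_3}{2P}\Big],\\
\E\,h(z_1)^2&=\E\Big[\frac1{z_1^2}-\frac1{z_1^2(z_1+z_2)}+\frac{z_2+z_3}{4z_1^2P}\Big],\\
\E\,h[z_1,z_2]&=\E\Big[-\frac1{z_1z_2(z_1+z_2)}+\frac{z_1+z_2+z_3}{2z_1z_2P}\Big].
\end{align*}
By symmetry the first two lines add up to $1$. For the last two we use
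$$\sum_{\rm cyclic}\Big(\frac{z_2+z_3}{z_1^2}+\frac{2(z_1+z_2+z_3)}{z_1z_2}\Big)=P\sum_{\rm cyclic}\frac1{z_1^2z_2z_3}.$$
Indeed, both sides equal $e_2(e_1e_2-e_3)/e_3^2$ in terms of the elementary symmetric functions. The last two lines thus add up to
$$\E\Big[\frac1{z_1^2}-\frac1{z_1^2z_2}+\frac1{4z_1^2z_2z_3}\Big]=\Big(1-\frac m2\Big)^2\E z_1^{-2}.$$
Since $c(2-m)=0$, we conclude that $T=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BGW}]
Let $W=e^{dF}$, and let $B_\tau$ be the Brownian motion with generator $\Delta/(2d)$. We have $\|\nabla F\|\le1$, so $W$ and $\nabla W$ grow at most exponentially. It\^o's formula, Lemma \ref{Helm} and Gronwall's lemma give
$$\Big|\frac1d\ln\E W(J+B_\tau)-F(J)-\frac\tau2\Big|\le\frac{7\tau}N .$$
Fix $\tau\ge1$. Let $\mathbb Q$ be the law with density proportional to $\exp\{d(F(\tau M)-\tau\|M\|^2/2)\}$. The change of variables $J+B_\tau=\tau M$ shows that
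$$\E W(J+B_\tau)=e^{-d\|J\|^2/(2\tau)}\,\E W(B_\tau)\ \E_{\mathbb Q}e^{d\langle J,M\rangle}.$$
Since $F(0)=0$, we obtain
\begin{equation}\label{heat}
\Big|F(J)-\frac1d\ln\E_{\mathbb Q}e^{d\langle J,M\rangle}\Big|\le\frac{\|J\|^2}{2\tau}+\frac{14\tau}N .
\end{equation}

We now show that $\mathbb Q$ is concentrated near the group. Let $U$ be the orthogonal or unitary polar factor of $M$, and let $r=\|M-U\|$ be the distance from $M$ to the group. By invariance, under $\mathbb Q$ the matrix $U$ is Haar distributed and independent of $r$. From $t\le y(t)\le t+\frac12$, $m\le2$ and Jensen's inequality,
$$-\frac12-\frac14\ln(1+2\|J\|)\le F(J)-\frac1N\sum_at_a\le1.$$
Hence the density of $\mathbb Q$ is proportional to $\exp\{d(R(M)-\tau r^2/2)\}$, with $-\frac12-\frac14\ln(1+2\tau\|M\|)\le R(M)\le1$.

Let $\omega$ be the volume of the unit ball. Restricting to $\|M-I\|\le\tau^{-1/2}$, we see that the integral of this last exponential is at least $(C\tau)^{-d}\omega$. Since $r^2\ge\|M\|^2/2-1$, we also have $\int e^{-d\tau r^2/4}dM\le C^d\omega$. Therefore $\E_{\mathbb Q}e^{d\tau r^2/4}\le(C\tau)^d$. Using $\|J\|r\le\|J\|^2/\sqrt\tau+\sqrt\tau r^2/4$ and Jensen's inequality, we get
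$$\Big|\frac1d\ln\E_{\mathbb Q}e^{d\langle J,M\rangle}-F_N(J)\Big|\le\frac1d\ln\E_{\mathbb Q}e^{d\|J\|r}\le\frac{\|J\|^2+\ln(C\tau)}{\sqrt\tau}.$$
We combine this with \eqref{heat} and take $\tau=N^{2/3}$.
\end{proof}

\begin{lemma}\label{prop}
\begin{enumerate}
\item[(i)] $F$ is convex and non-negative on $\mathbb F^{N\times N}$.
\item[(ii)] $F$ is a strictly Schur-concave function of $(t_1^2,\dots,t_N^2)$. In particular
$$F(J)\le F\big(\diag(|J_1|,\dots,|J_N|)\big)\le F(\|J\|I).$$
\item[(iii)] For every $R$, $\nabla F$ is uniformly continuous on $\{\|J\|\le R\}$, with a modulus independent of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Theorem \ref{BGW}, $F(J)=F(J\otimes I_k)=\lim_kF_{kN}(J\otimes I_k)$, and each $F_{kN}$ is convex and non-negative.

(ii) The derivative of $F$ with respect to $t_a^2$ is $h(y_a)/(2N)$, and
$$h(y)=\frac{2-m}{2y}+\frac12\int\frac{d\rho(t')}{y(t')(y+y(t'))}$$
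is strictly decreasing. This is the Schur--Ostrowski criterion. The two inequalities follow because the spectrum of $J^*J$ majorizes its diagonal, which majorizes the constant vector.

(iii) Let $J_n,J_n'$ be matrices of the same size, which may depend on $n$, with norms at most $R$ and $\|J_n-J_n'\|\to0$. It is enough to show that $\|\nabla F(J_n)-\nabla F(J_n')\|\to0$ along a subsequence. By tightness, we may assume that their singular value measures $\rho_n,\rho_n'$ converge weakly, necessarily to the same $\rho$.

For $c>0$, $\int(t^2+c)^{-1/2}d\rho$ is continuous in $\rho$ and strictly decreasing in $c$. Hence $c(\rho_n)\to c(\rho)$. It follows that $\psi_{\rho_n}(t_n)\to\psi_\rho(t)$ whenever $t_n\to t$ and $t^2+c(\rho)>0$, and the latter condition holds for $\rho$-almost every $t$.

Given $\eta>0$, choose a bounded Lipschitz function $\chi$ with $\chi(0)=0$ and $\int(\psi_\rho-\chi)^2d\rho<\eta^2$. This is possible because $\psi_\rho(0)=0$ if $\rho$ has an atom at $0$. Let $\chi(J)$ be obtained by applying $\chi$ to the singular values of $J$. Then, for large $n$,
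$$\|\nabla F(J_n)-\chi(J_n)\|^2=\int(\psi_{\rho_n}-\chi)^2d\rho_n<\eta^2,$$
and similarly for $J_n'$. Lipschitz functions of self-adjoint matrices are Lipschitz for the Hilbert--Schmidt norm. Applying this to the odd extension of $\chi$ and to $\left(\begin{smallmatrix}0&J\\J^*&0\end{smallmatrix}\right)$, we get $\|\chi(J_n)-\chi(J_n')\|\to0$. As $\eta$ is arbitrary, this proves the claim.
\end{proof}

\section{Proof of Theorem \ref{T1}}
For a measure $\nu$ on $[0,1]$, we call \emph{discretization} of $\nu$ the numbers $z_1\le\dots\le z_N$ given by $\sqrt{z_j}=N\int_{(j-1)/N}^{j/N}\sqrt{Q_\nu(x)}\,dx$. Their empirical measure converges to $\nu$ as $N\to\infty$.

\begin{lemma}\label{dual}
Let $S\in\B_N$.
\begin{enumerate}
\item[(i)] $\Phi(S)=\sup\{\langle J,S\rangle-F(J):J\in\mathbb F^{N\times N}\}$.
\item[(ii)] $\Phi(S)\ge\Phi\big(\frac1N\sum_j\delta_{|S_j|^2}\big)$.
\item[(iii)] If $(z_j)$ is the discretization of $\nu$, then $\Phi(\frac1N\sum_j\delta_{z_j})\le\Phi(\nu)$.
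\end{enumerate}
\end{lemma}
\begin{proof}
Consider \eqref{Phi} for a measure with $N$ atoms of mass $1/N$, and let $t$ have its jumps in $\frac1{kN}\mathbb Z$. Replace $t$ by its average on each interval $((j-1)/N,j/N]$. The integral in \eqref{Phi} is unchanged. The value of $F$ does not increase, by convexity and permutation invariance in dimension $kN$. Hence the supremum may be restricted to functions that are constant on these $N$ intervals. This proves (iii), and (i) follows by von Neumann's trace inequality.

For (ii), given $t_1,\dots,t_N\ge0$, let $J_j$ be a vector of norm $t_j$ with $J_j^*S_j=t_j|S_j|$. By (i) and Lemma \ref{prop}(ii),
$$\Phi(S)\ge\frac1N\sum_jt_j|S_j|-F(\diag(t_j)).$$
We conclude by taking the supremum over the $t_j$.
\end{proof}

Both bounds use a regularization of $\Phi$. For $\eps>0$ let
$$\Phi^\eps(S)=\max_J\{\langle J,S\rangle-F(J)-\eps\|J\|^2\}.$$
By strong convexity the maximizer $J$ is unique, and $\Phi^\eps$ is differentiable with gradient $J$. The matrix $S'=\nabla F(J)=S-2\eps J$ belongs to $\B_N$. For $S\in\B_N$, convexity of $F$ and Lemma \ref{dual}(i) give
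\begin{equation}\label{mor}
\begin{gathered}
\Phi(S')=\langle J,S'\rangle-F(J),\qquad \Phi(S')+\eps\|J\|^2=\Phi^\eps(S)\le\Phi(S),\\
\|S-S'\|^2\le4\eps\,\Phi^\eps(S).
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Upper bound.}
We use the dual Sudakov inequality \cite[Section 3.3]{LT}. It states that, for a seminorm $p$ on a Euclidean space, the unit ball is covered by $\exp\{C(\E p(\xi))^2/\eta^2\}$ translates of $\{p\le\eta\}$, where $\xi$ is a standard Gaussian vector. Here $(\E\|\xi\|_\K)^2\le2\ln(2|\K_N|)$. Hence $\B_N$ is a union of $e^{o(N^2)}$ compact convex sets of $\|\cdot\|_\K$-diameter at most $\delta/2$.

Let $\mathcal C$ be one of these sets which meets $E_N$. Take $\eps=\eps_N$, let $S$ minimize $\Phi^\eps$ on $\mathcal C$, and let $J,S'$ be as above. Then $\langle J,M-S\rangle\ge0$ for all $M\in\mathcal C$. By Markov's inequality and Theorem \ref{BGW},
$$\Pp(V\in\mathcal C)\le e^{-d(\langle J,S\rangle-F_N(J))}\le e^{-d(\Phi^\eps(S)-\eps_N)}.$$
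If $\Phi^\eps(S)\le\delta^2/(16\eps_N)$, then \eqref{mor} gives $\|S-S'\|_\K\le\|S-S'\|\le\delta/2$. In that case $S'\in E_N^\delta$ and $\Phi^\eps(S)\ge\inf_{E_N^\delta}\Phi$. Summing over $\mathcal C$, we find
$$\frac1d\ln\Pp(V\in E_N)\le-\min\Big(\inf_{E_N^\delta}\Phi,\frac{\delta^2}{16\eps_N}\Big)+o(1),$$
which is the upper bound since $\eps_N\to0$.

\medskip\noindent\textbf{Lower bound.}
We may assume that $L=\limsup\inf_{E_N}\Phi$ is finite. Choose $S=S_N\in E_N$ with $\limsup\Phi(S_N)=L$, and take $\eps=\delta^2/(16(L+1))$. By \eqref{mor}, for large $N$ we have $\|S-S'\|\le\delta/2$ and $\|J\|\le R:=\sqrt{(L+1)/\eps}$.

Let $\Pp^J$ be the law with density $e^{d(\langle J,V\rangle-F_N(J))}$ with respect to $\Pp$, and let $0<\eta<\delta/2$. By Lemma \ref{prop}(iii) there is $\kappa>0$, independent of $N$, such that for all $\|K\|\le1$,
$$F(J+\kappa K)-F(J)\le\kappa\langle K,S'\rangle+\kappa\eta/2 .$$
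Markov's inequality and Theorem \ref{BGW} then give, uniformly in $K$,
$$\Pp^J\big(\langle K,V-S'\rangle\ge\eta\big)\le e^{-d(\kappa\eta/2-o(1))}.$$
We apply this to $J/R$ and to the $e^{o(N^2)}$ matrices of $\pm\K_N$. For large $N$, the event
$$\Omega=\{\|V-S'\|_\K\le\eta,\ \langle J,V-S'\rangle\le R\eta\}$$
has $\Pp^J$-probability at least $\frac12$. It implies $V\in E_N^\delta$. Therefore
$$\Pp(V\in E_N^\delta)\ge\tfrac12e^{-d(\langle J,S'\rangle+R\eta-F_N(J))}\ge e^{-d(\Phi(S_N)+R\eta+o(1))}.$$
We let $N\to\infty$ and then $\eta\to0$. \qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{sec6}
Theorem \ref{T1} has the following contraction form.

\begin{lemma}\label{contr}
Let $T_N$ be continuous maps from $\B_N$ to a compact metric space, and let $I$ be lower semicontinuous on this space. Assume the following.
\begin{enumerate}
\item[(a)] For some admissible $\K$ and some $C>0$, uniformly on $\B_N$,
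$${\rm dist}(T_N(S),T_N(S'))\le C\|S-S'\|_\K+o(1).$$
\item[(b)] If $T_N(S_N)\to x$ along a subsequence, then $\liminf\Phi(S_N)\ge I(x)$ along it.
\item[(c)] For every $x$ and every $\eta>0$ there are $S_N\in\B_N$ with $\limsup{\rm dist}(T_N(S_N),x)\le\eta$ and $\limsup\Phi(S_N)\le I(x)$.
\end{enumerate}
Then $T_N(V)$ satisfies a LDP in the scale $N^2$ with rate function $\beta I$.
\end{lemma}
\begin{proof}
For a closed set $\mathcal F$, apply the upper bound to $E_N=T_N^{-1}(\mathcal F)$. By (a), (b) and compactness, $\liminf\inf_{E_N^\delta}\Phi$ is at least the infimum of $I$ on the closed $2C\delta$-neighbourhood of $\mathcal F$. This tends to $\inf_{\mathcal F}I$ as $\delta\to0$. For open sets, apply the lower bound to $E_N=\{S_N\}$ with $S_N$ given by (c).
\end{proof}

Spaces of probability measures on compact spaces are given the Wasserstein distance $W_1$. To check (a), let $\D$ be a set of unit vectors satisfying the covering condition of (H1). We may assume that it is stable under multiplication by scalars of modulus one. There are $\eta_N\to0$ and $\eta_N$-nets of $\D$ with $e^{o(N)}$ points. The set $\K_N$ of matrices having all their columns in this net is admissible, and uniformly on $\B_N$,
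\begin{equation}\label{net}
\frac1N\sum_j\sup_{w\in\D}|w^*(S_j-S_j')|\le\|S-S'\|_\K+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u_j(S)=\sup_{w\in\D_j}|w^*S_j|^2$ and $T_N(S)=\frac1N\sum\delta_{u_j(S)}$. Condition (a) follows from \eqref{net} with $\D=\bigcup\D_j$. Since $u_j(S)\le|S_j|^2$, Lemma \ref{dual}(ii) and monotonicity give $\Phi(S)\ge\Phi(T_N(S))$. This yields (b) with $I=\Phi$. For (c), let $(z_j)$ be the discretization of $\nu$, listed in any order, and let $S$ have columns $\sqrt{z_j}w_j$, with $w_j$ as in (H2). Then $u_j(S)=z_j$, and $\Phi(S)\le\Phi(\nu)$ by Lemma \ref{dual}(iii).

Thus $\frac1N\sum\delta_{u_j}$ satisfies a LDP with rate function $\beta\Phi$. It is independent of $\frac1N\sum\delta_{\lambda_j}$, which by \cite{BAG} satisfies a LDP whose good rate function is given by the other terms in the statement. So the pair of marginals satisfies a LDP with the sum of the two rate functions. By Prokhorov's theorem, the map sending a measure to its marginals is proper, hence closed. This gives the upper bound for the joint measure and the compactness of the level sets.

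For the lower bound at a measure $\pi$ with marginals $\mu,\nu$, take points $(x_j,z_j')_{j\le N}$, with $x_1\le\dots\le x_N$, whose empirical measure tends to $\pi$. List the discretization $(z_j)$ of $\nu$ in the same order as the $z_j'$, so that $\frac1N\sum|z_j-z_j'|\to0$. By Theorem \ref{T1} applied to the matrix $S$ above, for each $\delta>0$,
$$\Pp\Big(\frac1N\sum_j|u_j-z_j'|\le\delta\Big)\ge e^{-d(\Phi(\nu)+o(1))}.$$
Weak convergence is equivalent to convergence in measure of the quantile functions. So $\frac1N\sum\min(1,|\lambda_j-x_j|)\le\delta$ as soon as $N$ is large and the spectral measure lies in a small enough neighbourhood of $\mu$. The two events are independent, and for small $\delta$ they place $\frac1N\sum\delta_{(\lambda_j,u_j)}$ in any given neighbourhood of $\pi$.
\end{proof}

For the multifractal spectra we need orthogonal matrices whose columns have a prescribed shape. We use anticommuting matrices, as in the theory of orthogonal designs.

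\begin{lemma}\label{design}
Let $p_1,\dots,p_L>0$ have sum one and let $a_1,\dots,a_L\in[0,1)$. There are real orthogonal matrices of size $o(N)$ such that, uniformly over their columns $v$, $m_v\to\sum_lp_l\delta_{a_l}$ as $N\to\infty$.
\end{lemma}
\begin{proof}
Let $n_l=\lfloor a_l\log_2N\rfloor$ and $n=\max n_l$. Set
$$\Gamma_l=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(l-1)}\!\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(L-l)},\qquad
\Lambda_l=2^{-n_l/2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}^{\otimes n_l}\!\otimes I_2^{\otimes(n-n_l)}.$$
All these matrices are symmetric with square $I$. The $\Lambda_l$ commute. The $\Gamma_l$ anticommute and are signed permutation matrices with disjoint supports. Hence $\sum_l\sqrt{p_l}\,\Gamma_l\otimes\Lambda_l$ is symmetric with square $I$, and its size is $2^{L+n}=o(N)$. In each column, the $l$-th term contributes $2^{n_l}$ entries with square $p_l2^{-n_l}=N^{-a_l+o(1)}$.
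\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We apply Lemma \ref{contr} to $T_N(S)=\frac1N\sum\delta_{m_{S_j}}$.

(a) Let $\D$ be the set of unit vectors with at most $N/\ln N$ non-zero coordinates. It satisfies the covering condition. Let $k$ be $1$-Lipschitz on $[0,1]$ with $k(1)=0$, and put $\gamma(x)=|x|^2k(a(x))$, so that $\int k\,dm_v=\sum_i\gamma(v(i))$. Uniformly in $k$, for $|x|,|x'|\le1$,
\begin{equation}\label{gam}
|\gamma(x)-\gamma(x')|\le C(|x|+|x'|)|x-x'|,\qquad|\gamma(x)|\le o(1)|x|^2\ \text{ if }|x|^2\le\frac{2\ln N}N .
\end{equation}
If $|v|,|v'|\le1$, at most $N/\ln N$ indices satisfy $|v(i)|^2+|v'(i)|^2>2\ln N/N$. We use the first bound and the Cauchy--Schwarz inequality on these indices, and the second bound on the others. This gives
$$W_1(m_v,m_{v'})\le2C\sup_{w\in\D}|w^*(v-v')|+o(1),$$
and (a) follows from \eqref{net}.

(b) Let $k_n(a)=\min(1,n(1-a))$, and let $\nu_{\Pi,n}$ be the law of $\int k_n\,dm$ under $\Pi$. As $k_n$ increases to $1_{[0,1)}$, monotonicity and lower semicontinuity give $\Phi(\nu_\Pi)=\sup_n\Phi(\nu_{\Pi,n})$. Each $\nu_{\Pi,n}$ is continuous in $\Pi$, so $\Pi\mapsto\Phi(\nu_\Pi)$ is lower semicontinuous. Since $m_v([0,1))\le|v|^2$, Lemma \ref{dual}(ii) gives $\Phi(S)\ge\Phi(\nu_{T_N(S)})$, and (b) follows.

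(c) Fix $\Pi$ and $\eta$. By the law of large numbers, for large $n$ there are measures $m^1,\dots,m^n$ whose empirical measure is as close as we wish to $\Pi$, and such that the empirical measure of the numbers $m^k([0,1))$ is as close as we wish to $\nu_\Pi$. Order them so that these numbers increase, and let $z_1,\dots,z_n$ be the discretization of $\nu_\Pi$. We move a mass $|m^k([0,1))-z_k|$ between $[0,1)$ and $\{1\}$, and then round the points of $[0,1)$ down to a fine grid. We may thus assume that each $m^k$ has finite support, that $m^k([0,1))=z_k$, and that $\frac1n\sum\delta_{m^k}$ is within $\eta$ of $\Pi$.

If $z_k>0$, let $O_k$ be given by Lemma \ref{design} for the normalized restriction of $m^k$ to $[0,1)$. Otherwise let $O_k=(1)$. Let $S_N$ be block diagonal, with, for each $k$, as many blocks $\sqrt{z_k}O_k$ as fit in $N/n$ columns, and zero in the $o(N)$ remaining columns. Then $T_N(S_N)\to\frac1n\sum\delta_{m^k}$. The spectral measure of $S_N^*S_N$ is stochastically smaller than $\frac1n\sum\delta_{z_k}$. Hence $\Phi(S_N)\le\Phi(\nu_\Pi)$ by Lemma \ref{dual}(iii).

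For the inverse participation ratio, the rate function is lower semicontinuous by compactness. The function $\gamma(x)=|x|^{2q}$ satisfies \eqref{gam}, which gives (a). Condition (b) follows from $\sum_i|S_{ij}|^{2q}\le|S_j|^{2q}$ and Lemma \ref{dual}(ii). For (c), take a minimizer $\nu$. By monotonicity we may rescale it so that $\int u^qd\nu=r$, and we take $S_N=\diag(\sqrt{z_j})$ with $(z_j)$ its discretization.
\end{proof}

\section{Study of the rate function}\label{study}
We first compute $\Phi$ in parametric form. Let $\rho$ be the singular value measure of a matrix $J$, and let $\nu$ be its image under $\psi_\rho^2$. By convexity, $\Phi(\nu)=\Phi(\nabla F(J))=\int(y^2-c)h(y)\,d\rho-F(\rho)$. Symmetrizing the double integrals gives $\int y^2h\,d\rho=\int y\,d\rho-\frac14$ and $\int h\,d\rho=m-m^2/4$, which equals $1$ if $c>0$. Hence
$$\Phi(\nu)=\frac18-\frac c2+\frac14\iint\ln\big(y(t)+y(t')\big)d\rho(t)d\rho(t').$$

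\medskip\noindent\emph{The mean overlap.}
For $\rho=\delta_t$ we have $c=(\frac14-t^2)_+$, and we recover the free energy of \cite{GW}:
$$F(\delta_t)=\frac{t^2}2\quad\text{if }t\le\frac12,\qquad F(\delta_t)=t-\frac14\ln(2t)-\frac38\quad\text{if }t\ge\frac12 .$$
By Lemma \ref{dual}(i) with $N=1$, $\Phi(\delta_r)=\sup_t\{t\sqrt r-F(\delta_t)\}=\varphi(r)$, with $\varphi(1)=\infty$. For $0<r<1$ the supremum is attained at some $t>0$.

Now let $\nu\ne\delta_r$ have mean $r$. For even $N$, let $S=\diag(\sqrt{z_j})$ with $(z_j)$ the discretization of $\nu$, and let $J=tS/\|S\|$. By Lemma \ref{prop}(ii), $F(J)$ does not decrease if we average the diagonal entries of $J^2$ over each half of the indices. As $N\to\infty$ the two averages converge to numbers $t_-^2<t_+^2$ with mean $t^2$. Lemma \ref{dual} and strict Schur-concavity give
$$\Phi(\nu)\ge t\sqrt r-F(\diag(t_-,t_+))>t\sqrt r-F(\delta_t)=\varphi(r).$$
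As $\varphi$ is increasing, $\delta_r$ is the unique minimizer of $\Phi$ on $\{\int u\,d\nu\ge r\}$. Since $\varphi$ is also continuous, both claims follow from Theorem \ref{T2}.

\medskip\noindent\emph{The information dimension.}
Since $-x\ln x\le1/e$, the ratio $H_N/\ln N$ differs from $\frac1N\sum_j\int a\,dm_{v_j}(a)$ by at most $1/(e\ln N)$. Moreover $\int a\,dm\ge1-m([0,1))$, with equality for $m=r\delta_0+(1-r)\delta_1$. The claim follows from Theorem \ref{T3} and the previous paragraph.

\medskip\noindent\emph{Deviations of order one of the entropy.}
Let $L=(\ln N)^2$. We write $\ln N-H_N=H'+H''$, with
$$H'=\frac1N\sum_{i,j}|V_{ij}|^2\ln\min(N|V_{ij}|^2,L),\qquad H''=\frac1N\sum_{i,j}|V_{ij}|^2\ln_+\frac{N|V_{ij}|^2}L .$$
The variable $\sqrt NV_{11}$ converges in law to $\xi$ and has bounded moments, so $\E H'\to c_\beta$. By the Cauchy--Schwarz inequality, $H'$ is $C\ln L$-Lipschitz for $\|\cdot\|$. It does not depend on the signs or phases of the columns, so we may use concentration on $SO(N)$ or $SU(N)$ \cite[Section 4.4.2]{AGZ}. This gives
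$$\Pp(|H'-\E H'|>\eta)\le2e^{-N^2\eta^2/(C\ln L)^2},$$
which is negligible in the scale $N^2/\ln N$. It remains to show that $\ln\Pp(H''\ge\delta)\sim-ds^2/2$, where $s^2=\delta/\ln N$.

At most $N^2/L$ entries contribute to $H''$. If $H''\ge\delta$, then $\langle K,V\rangle\ge s$ for some $K$ of norm one supported on these entries. Taking an $\eta$-net for each possible support, we get $\langle K,V\rangle\ge(1-\eta)s$ for one of $e^{o(N^2/\ln N)}$ fixed matrices $K$ of norm one. By Theorem \ref{BGW} and Lemma \ref{prop}(ii), $\Pp(\langle K,V\rangle\ge x)\le e^{-d(x^2/2-2\eps_N)}$ for $0\le x\le\frac12$. This proves the upper bound.

Conversely, $x\mapsto x^2\ln_+(Nx^2/L)$ is convex and non-decreasing on $[0,\infty)$. So $\langle I,V\rangle\ge(1+\eta)s$ implies $H''\ge\delta$ for large $N$, by Jensen's inequality on the diagonal entries. We have $F_N(tI)=t^2/2+O(\eps_N)$ for $|t|\le\frac12$. By the G\"artner--Ellis theorem \cite{DZ} in the scale $ds^2$, this event has probability $e^{-ds^2((1+\eta)^2/2+o(1))}$. We let $\eta\to0$.

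\medskip\noindent\emph{Few eigenvectors.}
Since $F$ is non-decreasing in each singular value, Lemma \ref{dual}(i) gives
$$n\,\Phi\big((1-\tfrac1n)\delta_0+\tfrac1n\delta_u\big)=\sup_{t\ge0}\big\{t\sqrt u-nF(\diag(t,0,\dots,0))\big\}.$$
The derivative of the convex function $nF(\diag(t,0,\dots,0))$ converges to $\psi_{\delta_0}(t)=t/(\frac12+\sqrt{t^2+1/4})$, whose inverse is $s\mapsto s/(1-s^2)$. Hence the supremum converges to $\int_0^{\sqrt u}s(1-s^2)^{-1}ds=-\frac12\ln(1-u)$.

\section{The case of Wishart matrices}
Let $\pi_N=\frac1N\sum\delta_{(x_j,s_j)}$, and first take $\theta=0$. Then $G$ has the law of $U_1\diag(x_j)U_2^*$, where $U_1$, $U_2$ and $(x_j)$ are independent and $U_1,U_2$ are Haar distributed. Thus $s_j=\Re V_{jj}$, where $V=U_1^*OU_2$ is Haar distributed and independent of the $x_j$. By \cite{HP,ES}, $\frac1N\sum\delta_{x_j}$ satisfies a LDP in the scale $N^2$ with good rate function
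$$\beta\Big(\frac12\int x^2d\mu-\frac12\iint\ln|x^2-x'^2|\,d\mu(x)d\mu(x')-\frac34\Big).$$

We apply Lemma \ref{contr} to $T_N(S)=\frac1N\sum\delta_{\Re S_{jj}}$, with $I$ equal to $\Phi$ evaluated at the law of $s^2$. Condition (a) holds with $\K_N$ the set of diagonal sign matrices. Condition (b) follows from $|\Re S_{jj}|\le|S_j|$. For (c), take points $s_j'$ approximating the target measure, list the discretization $(z_j)$ of the law of $s^2$ in the same order as the $|s_j'|$, and let $S=\diag(\pm\sqrt{z_j})$ with the signs of the $s_j'$. The passage to the joint measure is the same as in Section \ref{sec6}. This proves Theorem \ref{T4} for $\theta=0$.

The law of $G+\theta O$ has, with respect to that of $G$, the density
$$\exp\Big\{d\Big(\theta\langle O,G\rangle-\frac{\theta^2}2\Big)\Big\}=\exp\Big\{d\Big(\theta\int xs\,d\pi_N-\frac{\theta^2}2\Big)\Big\}.$$
The map $\pi\mapsto\int xs\,d\pi$ is continuous on each of the compact sets $\{\int x^2d\pi\le L\}$. Under both laws, for large $L$, the measure $\pi_N$ leaves this set with probability at most $e^{-dL/8}$. Varadhan's lemma \cite{DZ} on these sets, followed by $L\to\infty$, gives the LDP for every $\theta$. The rate function is at least $\frac\beta4\int x^2d\pi-C_\theta$, so its level sets are closed subsets of these compact sets. This completes the proof of Theorem \ref{T4}.

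\end{document}
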